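\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Open and Closed Convex $n$-gons are\\ Uniformly Cover Decomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for some absolute constant $c$, every $c(n+k)$-fold covering of a planar set by translates of a convex $n$-gon splits into $k$ coverings. This answers a question of Pach and P\'alv\"olgyi, who asked whether the multiplicity needed for $k=2$ can be bounded in terms of $n$ alone; this was open already for quadrilaterals. The polygon may be open or closed and the covering need not be locally finite, so we also obtain that all closed convex polygons are cover-decomposable, which was known for centrally symmetric ones. A construction shows that the order of magnitude $n+k$ is best possible.
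\end{abstract}

\medskip

\section{Introduction}
A family of sets is an {\em $m$-fold covering} of a set $X$ if at least $m$ of its members contain each point of $X$; for $m=1$ we speak of a {\em covering}. Our families may be infinite and may have repeated members.

\medskip

\noindent{\bf Definition.} For $C\subset\R^2$ and $k\ge2$, let $m_k(C)$ be the least $m$ such that, for every $X\subset\R^2$, every $m$-fold covering of $X$ by translates of $C$ can be partitioned into $k$ coverings of $X$. We call $C$ {\em cover-decomposable}\footnote{This is the strongest of the notions in use, also called {\em totally cover-decomposable}. Most earlier results concern finite or locally finite coverings, or coverings of the whole plane by open sets, which reduce to finite ones by compactness.} if $m_2(C)$ is finite.

\medskip

In 1980 Pach \cite{P80} conjectured that every sufficiently thick covering of the plane by translates of a convex set splits into two coverings. For open polygons this was confirmed by Pach \cite{P86} in the centrally symmetric case, by Tardos and T\'oth \cite{TT07} for triangles, and by P\'alv\"olgyi and T\'oth \cite{PT10} in general. Extending a theorem of Aloupis et al.\ \cite{A10}, Gibson and Varadarajan \cite{GV11} proved that multiplicity $b(C)k$ is enough to get $k$ coverings. These bounds depend on the shape of the polygon, since the proofs cut the plane into cells so small that a cell meets at most two sides of a translate.

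Pach and P\'alv\"olgyi \cite{PP16} refuted the conjecture for the disk, and concluded that no single multiplicity works for all convex polygons. They asked whether there is one that works for all convex $n$-gons, and noted that this is unknown even for $n=4$.\footnote{This is Problem 4 in the arXiv version of \cite{PP16}. For $n=3$ the answer is clear, as all triangles are affinely equivalent.} We show that there is, and that the number of sides only contributes an additive term (see Sections \ref{secfinite} and \ref{secinfinite} for the proof).

\begin{thm}\label{mainthm}
There is an absolute constant $c$ such that $m_k(C)\le c(n+k)$ for every open or closed convex $n$-gon $C$ and every $k\ge 2$.
\end{thm}

Thus for $k\ge n$ the factor $b(C)$ of Gibson and Varadarajan can be replaced by an absolute constant.

Theorem \ref{mainthm} also settles a second problem. Compactness does not reduce coverings by {\em closed} polygons to finite ones, so the results quoted above leave Pach's conjecture open for closed polygons. Kov\'acs and T\'oth \cite{KT15} proved it for the centrally symmetric ones. To our knowledge all other cases were open, including that of the closed triangle.

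\begin{cor}\label{corclosed}
Every closed convex polygon is cover-decomposable. In particular, every $c(n+2)$-fold covering of the whole plane by translates of a closed convex $n$-gon splits into two coverings.
\end{cor}

In Section \ref{seclower} we count how many sides are needed to carry out the construction of \cite{PP16} with a polygon. This gives a matching lower bound.

\begin{thm}\label{lowerthm}
For every $n\ge4$ there is a convex $n$-gon $C$, which may be taken open or closed, and a finite $\lfloor n/4\rfloor$-fold covering of a finite set by translates of $C$ that does not split into two coverings.
\end{thm}

Since trivially $m_k(C)\ge\max(k,m_2(C))$, we get the following.

\begin{cor}
For all $n\ge3$ and $k\ge2$, the largest value of $m_k(C)$ over convex $n$-gons $C$ lies between $(n+k)/5$ and $c(n+k)$.
\end{cor}

As $x\in C+p$ is equivalent to $p\in -C+x$, Theorem \ref{mainthm} follows from the dual statement below, and this is what we prove. Point sets are always allowed to be multisets, and points are counted with multiplicity.

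\begin{thm}\label{dualthm}
Let $C$ be an open or closed convex $n$-gon. Every finite or infinite planar point set has a $k$-coloring in which each translate of $C$ with at least $c(n+k)$ points contains all $k$ colors.
\end{thm}

One step of our proof uses witness sets, in the spirit of the method by which Keszegh and P\'alv\"olgyi \cite{KP12} decomposed coverings by octants. They regard one coordinate as time, and keep a staircase that is updated only when it has to be. No colors are assigned during this process. Instead, they record small witness sets, so that every range with many points contains one, and they color at the end, using that the witnesses form a forest. We also build a lazily updated staircase and attach witnesses to its neighboring steps. Our witnesses are large, and the role of the forest is taken by the fact that on each block of consecutive points they form at most five chains. This lets us handle many vertices of the polygon together, at an additive cost for each.

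The surveys \cite{PPT13} and \cite{DKPPT25} describe the history of the subject in detail.

\section{Proof of Theorems \ref{mainthm} and \ref{dualthm} in the finite case}\label{secfinite}
Let $C$ be a closed convex $n$-gon. By John's theorem we may assume, after an affine transformation, that $C$ contains the disk of radius $1$ and lies in the disk of radius $2$ around the origin. Cut the plane into half-open squares of side $1/12$. A translate of $C$ meets at most $2500$ of them, so at the price of this factor we may color each square separately. Hence it is enough to consider point sets of diameter less than $1/8$. Put
$$\lambda=7200,\qquad m_0=2\lambda^{23}(n+k).$$
In this section we prove the following.

\begin{lem}\label{finitelem}
Every finite point set $P$ of diameter less than $1/8$ has a $k$-coloring in which each translate of $C$ with at least $m_0$ points contains all colors.
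\end{lem}

The {\em trace} of a set is its intersection with $P$. For a vector $w\neq0$, the {\em $w$-shadow} of a set $T$ is $\{p+sw: p\in T,\ s\ge0\}$. We say that $w$ {\em suits} a family of translates of $C$ if each member has the same trace as its $w$-shadow.

\begin{claim}\label{classes}
The translates of $C$ can be divided into classes ${\cal C}_1,\dots,{\cal C}_{24}$ so that for all $i$ and $j$ there is a vector $w$ such that $w$ suits ${\cal C}_i$, and $w$ or $-w$ suits ${\cal C}_j$. This vector depends only on $C$, $i$ and $j$.
\end{claim}
\begin{proof}
Let $\Sigma_1,\dots,\Sigma_{24}$ be the open sectors of angle $30^\circ$ with apex at the origin whose bisectors are at multiples of $15^\circ$. Consider a translate $C+t$. If $P-t$ lies in the unit disk, then $C+t$ and all of its shadows contain $P$, and we put $C+t$ into any class. Otherwise $P-t$ lies in some $\Sigma_i$, because $\arcsin(1/8)<7.5^\circ$, and we put $C+t$ into ${\cal C}_i$.

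Let $N_i$ be the set of outer unit normals of the supporting lines of $C$ at the points of $\partial C\cap\Sigma_i$. If $\langle\nu,w\rangle\le0$ for all $\nu\in N_i$, then $w$ suits ${\cal C}_i$. Indeed, for $p\in\Sigma_i\setminus C$ the segment from the origin to $p$ crosses $\partial C$ in $\Sigma_i$, and a supporting halfplane at the crossing contains the $w$-shadow of $C$ but not $p$.

A normal $\nu$ at $u\in\partial C$ satisfies $\langle\nu,u\rangle\ge1\ge|u|/2$, so its angle with $u$ is at most $60^\circ$. If $\Sigma_i$ and $\Sigma_j$ intersect, their union is a sector of angle at most $45^\circ$, and the vector opposite to its bisector suits both classes. If they are disjoint, then $N_i$ and $N_j$ are arcs of at most $150^\circ$. Neither contains an inner point of the other, since the normal turns monotonically along $\partial C$. So they lie in complementary closed semicircles, and we take $w$ perpendicular to the diameter between these.
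\end{proof}

We next pass to general position. Fix one translate of $C$ for each of the finitely many traces; only these translates matter. Enlarge them slightly and rescale the whole picture, so that the traces are unchanged and no point of $P$ is on the boundary of a fixed translate. Now a small perturbation of $P$ keeps all incidences. So we may assume the following for each of the finitely many vectors $\pm w$ of Claim \ref{classes}: no line of this direction contains two points of $P$, and the shadow of a fixed translate loses its points one at a time when it is pushed in this direction. These properties are inherited by the subsets of $P$.

For the time being fix one such $w$, and let it point upwards. We call the translates of the $w$-shadow of $C$ {\em cups} and the translates of its $(-w)$-shadow {\em caps}. We only use vertical translates of shadows of the fixed translates. A cup is the region on and above the graph of a convex piecewise linear function on a compact interval, and a cap is the region on and below the graph of a concave one. Everything we prove for cups holds for caps by symmetry. The {\em time} of a cup is the horizontal coordinate of its translation vector.

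\begin{claim}\label{order}
If the time of the cup $U$ is at most that of the cup $U'$, then each point of $U\setminus U'$ is strictly to the left of each point of $U'\setminus U$.
\end{claim}
\begin{proof}
Let $\varphi$ and $\varphi'$ be the two boundary functions, taken to be $+\infty$ outside their domains. Where both are finite, $\varphi-\varphi'$ is nondecreasing by convexity. The places where only $\varphi$ is finite come before these, and the places where only $\varphi'$ is finite come after. So the set where $\varphi<\varphi'$ is to the left of the set where $\varphi'<\varphi$.
\end{proof}

A hypergraph on an ordered vertex set is {\em ABA-free} if it has no edges $A,B$ and vertices $p<q<r$ with $p,r\in A\setminus B$ and $q\in B\setminus A$. By Claim \ref{order}, the traces of cups form such a hypergraph, so we may use the following result.

\begin{lem}[Keszegh and P\'alv\"olgyi \cite{KP19}]\label{aba}
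Every finite ABA-free hypergraph has a $k$-coloring in which each edge with at least $2k-1$ vertices contains all $k$ colors.
\end{lem}

The difficulty is to serve cups and caps with the same coloring. This is where the staircase is needed.

\begin{claim}\label{staircase}
Let $P$ be divided by vertical lines into blocks of at most $h$ points, and let $\cal U$ be a finite family of cups, each with at least $9h$ points. Then there is a family of subsets of $P$, called witnesses, with the following properties.
\begin{enumerate}
\item Each witness has at least $h$ points.
\item Each cup in $\cal U$ contains a witness.
\item For each block $Q$, the intersections of the witnesses with $Q$ can be partitioned into five chains under inclusion.
\end{enumerate}
\end{claim}
\begin{proof}
List the cups as $U_1,U_2,\dots$ in order of time. Push $U_t$ upwards until it has exactly $5h$ points, and let $F_t$ be the set of these points. Pushing does not change the time. For a vertical line $\ell$, let $N_\ell(t)$ be the number of points of $F_t$ to the left of $\ell$. If $s\le t$, then $F_s\setminus F_t$ is to the left of $F_t\setminus F_s$ by Claim \ref{order}, and these two sets have the same size. Therefore $N_\ell$ is nonincreasing, and
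$$|F_s\setminus F_t|=\max_\ell\,\bigl(N_\ell(s)-N_\ell(t)\bigr).$$
In particular, $|F_s\setminus F_t|$ cannot decrease when the interval $[s,t]$ is extended.

We go through the indices and group them into {\em phases}. The first phase starts at $1$. If the current phase started at $s$, then the next one starts at the first $t>s$ with $|F_s\setminus F_t|\ge4h$. Let $s_a$ and $t_a$ be the first and the last index of phase $a$. The sets $F_{s_1},F_{t_1},F_{s_2},F_{t_2},\dots$ are the steps of our staircase, and the witness of phase $a$ is the overlap
$$W_a=F_{s_a}\cap F_{t_a}.$$
As $|F_{s_a}\setminus F_{t_a}|<4h$, we have $|W_a|>h$, which gives Property 1, and also $|F_{s_a}\cup F_{t_a}|<9h$.

Let $t$ be in phase $a$. Then $U_t$ contains a point $q\in P$ outside $F_{s_a}\cup F_{t_a}$. Suppose that $p\in W_a\setminus U_t$. By Claim \ref{order}, comparing $U_t$ with the pushed copy of $U_{s_a}$ shows that $p$ is to the left of $q$, while comparing it with the pushed copy of $U_{t_a}$ shows the opposite. Hence $W_a\subset U_t$, and Property 2 holds.

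Finally, fix a block $Q$ and let $\ell$ be a vertical line just to its left. Suppose that $b\ge a+2$ and that neither of $W_a\cap Q$ and $W_b\cap Q$ contains the other. Pick $p,q\in Q$ with $p\in W_a\setminus W_b$ and $q\in W_b\setminus W_a$. There are $s\in\{s_a,t_a\}$ and $t\in\{s_b,t_b\}$ with $p\in F_s\setminus F_t$ and $q\in F_t\setminus F_s$. The set $F_t\setminus F_s$ is to the right of $p$, so it has no point to the left of $\ell$. The set $F_s\setminus F_t$ is to the left of $q$, so all but at most $h$ of its points are to the left of $\ell$. It has at least $4h$ points, because $[s,t]$ contains $[s_{a+1},s_{a+2}]$. Thus
$$N_\ell(s)-N_\ell(t)\ge3h.$$
If the witnesses of six phases $a_1<\dots<a_6$ were pairwise incomparable on $Q$, then $N_\ell$ would drop by at least $3h$ during the phases from $a_1$ to $a_3$, and again during those from $a_4$ to $a_6$. This is impossible, as $0\le N_\ell\le5h$. Property 3 now follows from Dilworth's theorem.
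\end{proof}

Within a block the points are shared out by the round-robin rule, familiar from fair division. It is important that one of the two colors suffers no additive loss.

\begin{claim}\label{draft}
Suppose that we are given five red and five blue chains of subsets of a finite set $Q$. Then $Q$ can be colored so that each member $X$ of a red chain has at least $|X|/6$ red points, and each member $X$ of a blue chain has at least $(|X|-5)/6$ blue points.
\end{claim}
\begin{proof}
We color in rounds. In each round every chain has one turn, the red chains first. On its turn, a chain gives its own color to an uncolored point of its smallest member that is not yet fully colored, if there is such a member. Points left over at the end are colored arbitrarily.

Suppose that the last point of $X$ is colored in round $j$. The chain of $X$ colored a point of $X$ in each earlier round, and also in round $j$, unless $X$ was completed before its turn. Let $X$ have $r$ red and $b$ blue points. If the chain is red, then either $r\ge j$ and $b\le5j$, or $r\ge j-1$ and $b\le5(j-1)$. So $b\le5r$. If the chain is blue, then $b\ge j-1$ and $r\le5j$, so $r\le5b+5$.
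\end{proof}

\begin{claim}\label{split}
Let $K\ge n$. Given finitely many cups and caps, each with at least $\lambda K$ points, $P$ can be colored so that each of the cups has at least $K$ red points and each of the caps has at least $K$ blue points.
\end{claim}
\begin{proof}
Put $h=400K$, so that $\lambda K=18h$. Push the cups up and the caps down until each has exactly $18h$ points. The vertical lines through the vertices of a cup or a cap are its {\em marked lines}; there are at most $n$ of them. A point $p\in P$ of a cup or cap is {\em near a vertex} of it if, for one of its marked lines, the closed vertical strip between $p$ and that line has at most $36h$ points of $P$.

If $p$ lies both in a cup $U$ and in a cap $D$, then it is near a vertex of at least one of them. To see this, let $\varphi$ and $\psi$ be the boundary functions of $U$ and $D$. On their common domain $\psi-\varphi$ is concave and piecewise linear, so it attains its maximum on a marked line of $U$ or $D$. It is nonnegative at the horizontal coordinate of $p$, and hence all the way from there to that line. So $U\cup D$ covers the strip between $p$ and the line, and $U\cup D$ has at most $36h$ points.

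Let $P_1$ consist of the points that are near a vertex of every cap containing them, and let $P_2=P\setminus P_1$. We have just seen that a point of $P_2$ is near a vertex of every cup containing it. Each cup and each cap has at least $9h$ points in $P_1$ or in $P_2$. By symmetry, it suffices to color $P_1$ so that the cups and caps with at least $9h$ points in $P_1$ are served.

Cut $P_1$ from left to right into blocks of $h$ points, the last of which may be smaller. Apply Claim \ref{staircase} to $P_1$, once for these cups and once for these caps. Color each block by Claim \ref{draft}, where the red chains come from the cups and the blue chains from the caps.

Summing over the blocks, we see that a witness of a cup has at least $h/6\ge K$ red points, however many blocks it meets. Now consider a cap. Its points in $P_1$ are near its vertices, so they are covered by $n$ runs of at most $72h$ consecutive points of $P_1$. Such a run meets at most $73$ blocks. Hence a witness inside the cap meets at most $73n$ blocks, and it has at least $(h-5\cdot73n)/6\ge K$ blue points.
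\end{proof}

We return to the classes of Claim \ref{classes}. For any $i\ne j$ and $K\ge n$, any subset $P'$ of $P$ can be {\em split between} ${\cal C}_i$ and ${\cal C}_j$ in the following sense: it has a partition into two parts, one for each class, such that every member of either class with at least $\lambda K$ points in $P'$ has at least $K$ points in the part of its own class. If $w$ suits ${\cal C}_i$ and $-w$ suits ${\cal C}_j$, this is Claim \ref{split}. If $w$ suits both, apply Lemma \ref{aba} with $2K$ colors and give $K$ of the colors to each class. To get from two classes to all of them we use an induction of P\'alv\"olgyi and T\'oth \cite{PT10}.

\begin{claim}\label{many}
For $j\le24$ and $K\ge n$ there is a partition $P=P_1\cup\dots\cup P_j$ such that, for all $i\le j$, each member of ${\cal C}_i$ with at least $\lambda^{j-1}K$ points has at least $K$ points in $P_i$.
\end{claim}
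\begin{proof}
The case $j=1$ is trivial. For $j>1$, take the partition $P'_1,\dots,P'_{j-1}$ given by induction for $\lambda K$ in place of $K$. Split each $P_i'$ between ${\cal C}_i$ and ${\cal C}_j$. Let $P_i$ be the part of ${\cal C}_i$, and let $P_j$ be the union of the parts of ${\cal C}_j$. The statement is then clear for $i<j$. A member of ${\cal C}_j$ with at least $\lambda^{j-1}K\ge(j-1)\lambda K$ points has at least $\lambda K$ points in some $P_i'$, and so at least $K$ points in $P_j$.
\end{proof}

Use Claim \ref{many} with $j=24$ and $K=2(n+k)$. The traces of the members of ${\cal C}_i$ on $P_i$ are traces of cups, so we can color $P_i$ with $k$ colors by Lemma \ref{aba}. This proves Lemma \ref{finitelem}.

\section{A lower bound}\label{seclower}
Here we prove Theorem \ref{lowerthm} in its dual form. The hypergraph that we use is due to P\'alv\"olgyi \cite{P10}, and the way of drawing it is due to Pach and P\'alv\"olgyi \cite{PP16}. What we add is that each level of their recursion needs only two vertices of the polygon.

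Let $m=\lfloor n/4\rfloor$. We choose positive numbers $\eps_{2m}=1/2,\eps_{2m-1},\dots,\eps_1$ in this order. Given $\eps_j$, put $\alpha_j=(\eps_j,\frac32\eps_j^2)$, and let $\Delta_j$ be the triangle with vertices $(\eps_j,\eps_j^2)$, $(1,1)$ and $(-1,1)$. Then $\alpha_j\in\inter\Delta_j$, while $2\alpha_j$ lies in the open set $G=\{(x,y):|y|<x^2\}$. Take $\eps_{j-1}\le\eps_j/2$ so small that
\begin{equation}\label{robust}
\alpha_j+\delta\in\inter\Delta_j\quad\text{and}\quad 2\alpha_j+\delta\in G\qquad\text{whenever }|\delta|\le6\eps_{j-1}.
\end{equation}

The $4m$ points $(\pm1,1)$, $(\eps_j,\eps_j^2)$ and $(-\eps_j,2-\eps_j^2)$, where $2\le j\le2m$, lie on the boundary of the strictly convex set $\{x^2\le y\le2-x^2\}$. Add $n-4m$ further boundary points, and let $R$ be the open or closed convex $n$-gon with these vertices. Let $B=R-(0,2)$. For $2\le j\le 2m$ we have
$$\inter\Delta_j\subset R\subset\{y\ge x^2\},\qquad -\inter\Delta_j\subset B\subset\{y\le-x^2\}.$$

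\begin{claim}
Let $0\le a,b\le m$ and $j=a+b\ge1$. There are finite sets $P,X,Y$ within distance $3\eps_j$ of the origin with the following properties. For $t\in X$ the translate $R+t$ has exactly $a$ points of $P$, and for $t\in Y$ the translate $B+t$ has exactly $b$. In every red-blue coloring of $P$, some $R+t$ with $t\in X$ has no blue point, or some $B+t$ with $t\in Y$ has no red point.
\end{claim}
\begin{proof}
For $a=0$ take $P=Y=\emptyset$ and $X=\{0\}$, and for $b=0$ take $P=X=\emptyset$ and $Y=\{0\}$. Otherwise shift the three sets constructed for $(a-1,b)$ by $-\alpha_j$, shift those constructed for $(a,b-1)$ by $\alpha_j$, take the respective unions, and add the origin to $P$. Everything stays within distance $|\alpha_j|+3\eps_{j-1}\le3\eps_j$ of the origin.

If $p\in P$ and $t\in X\cup Y$ come from different copies, then $p-t\in G$ by (\ref{robust}), so $p$ is in neither $R+t$ nor $B+t$. Again by (\ref{robust}), the origin is in $R+t$ and not in $B+t$ if $t$ comes from the first copy, and it is in $B+t$ and not in $R+t$ if $t$ comes from the second. So the translates have the stated numbers of points. If the origin is red, induction provides the required translate in the first copy, and if it is blue, in the second.
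\end{proof}

For $a=b=m$, the translates $p-R$ with $p\in P$ form an $m$-fold covering of $X\cup(Y-(0,2))$ that does not split. This proves Theorem \ref{lowerthm} with $C=-R$.

\section{Infinite coverings and closed polygons}\label{secinfinite}
We now complete the proof of Theorem \ref{dualthm}. As in Section \ref{secfinite}, the polygon $C$ is closed and normalized and $P$ has diameter less than $1/8$, but now $P$ may be infinite. Put
$$m=m_0+n+1,\qquad M=(n+2)m.$$
We will color $P$ so that each translate of $C$ with at least $m$ points has all colors. A point of multiplicity at least $k$ can be given all colors and then discarded, together with the translates containing it. So we assume that all multiplicities are less than $k$.

Compactness takes care only of translates with finitely many points. For the others we set aside a countable set $S\subset P$, picking its points one at a time as in Bernstein's classical argument. The main task is to ensure that $S$ takes few points from each small translate. We start with a way to shrink traces. Let $\overline P$ be the closure of $P$, and let $Z$ be its set of accumulation points.

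\begin{claim}\label{push}
For every translate $T$ of $C$ there is a $w\ne0$ such that $(T+sw)\cap\overline P\subset\inter T$ for all $s>0$.
\end{claim}
\begin{proof}
Let $T=C+t$. Choose $\zeta\ne t$ at distance less than $1$ from all points of $\overline P$, and put $w=t-\zeta$. If $p\in(T+sw)\cap\overline P$, then $p$ lies strictly between $p-sw\in T$ and $p+w=t+(p-\zeta)\in\inter T$.
\end{proof}

For a vertex $v$ of $C$, let $T(z,v)=C+z-v$ be the translate that has this vertex at $z$. Define
$$d_v(z)=\min\bigl(M+1,\ |P\cap\inter T(z,v)|\bigr),\qquad d(z)=\sum_v d_v(z).$$
Each $d_v$ is lower semicontinuous: $d_v(z')\ge d_v(z)$ for all $z'$ close enough to $z$. A point of $P$ is {\em tied} if it lies in $\inter T(z,v)$ for some $z\in Z$ and some vertex $v$ with $d_v(z)\le M$. Otherwise it is {\em free}.

\begin{claim}\label{tied}
Suppose that a translate $E$ of $C$ contains a sequence of distinct tied points $a_i$ converging to $z$. Then arbitrarily close to $z$ there are points $z^*\in Z\cap\inter E$ with $d(z^*)>d(z)$.
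\end{claim}
\begin{proof}
We pass to subsequences freely. Thus we may assume that $a_i\in\inter T_i$, where $T_i=T(z_i,v)$ for a fixed vertex $v$, that $d_v(z_i)\le M$, and that the points $z_i\in Z$ converge to some $z'$. Join $i$ and $j$ if $a_i\in\inter T_j$ or $a_j\in\inter T_i$. This graph has no clique of more than $2M+1$ vertices, so by Ramsey's theorem we may assume that
\begin{equation}\label{private}
a_i\notin\inter T_j\quad\text{for all } i\ne j.
\end{equation}

First we show that $z'=z$. The points $b_i=a_i-z_i+v\in\inter C$ converge to $u=z-z'+v\in C$. Let $\Gamma_u$ and $\Gamma_v$ be the closed cones for which $C$ coincides with $u+\Gamma_u$ near $u$ and with $v+\Gamma_v$ near $v$. Take large $i\ne j$ and put $\delta=z_i-z_j$. By (\ref{private}) we have $b_i+\delta\notin\inter C$, so $\delta\notin\Gamma_u$, and likewise $-\delta\notin\Gamma_u$. Hence $\delta\neq 0$, and the line through $u$ parallel to $\delta$ meets $C$ only in $u$. Next, $\inter T_j$ has finitely many points of $P$, so it does not contain the accumulation point $z_i$. This means that $\delta\notin\inter\Gamma_v$, and likewise $-\delta\notin\inter\Gamma_v$. So the line through $v$ parallel to $\delta$ also supports $C$. Distinct parallel supporting lines of $C$ are at distance at least $2$, whereas $|u-v|=|z-z'|\le1/8$. Therefore the two lines coincide, $u=v$, and $z'=z$.

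By semicontinuity $d_v(z)\le M$. For large $i$, the finitely many points of $P$ in $\inter T(z,v)$ all lie in $\inter T_i$, and $a_i$ is not one of them. So $d_v(z_i)>d_v(z)$. Semicontinuity at the other vertices gives $d(z_i)>d(z)$ for large $i$.

It remains to get $z_i\in\inter E$. Choose affine coordinates in which $z$ is the origin and $\Gamma_v=\{x\le0,\ y\le0\}$. For large $i$ and $j$, we have $a_i\in\inter T_j$ exactly when $a_i$ is smaller than $z_j$ in both coordinates. Let $I_i$ be the axis-parallel rectangle with lower left corner $a_i$ and upper right corner $z_i$. By (\ref{private}), of any two of these rectangles one lies weakly to the right of and weakly below the other. By Ramsey's theorem and the symmetry of the two coordinates, we may assume that this is always the one with the larger index. The rectangles are nondegenerate and converge to the origin, so they all lie in the open quadrant $\{x<0,\ y>0\}$.

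Consider a side of $E$ through the origin, if there is one, and let $L(x,y)=\alpha x+\beta y\le0$ be the corresponding inequality of $E$. The coefficients are not both positive, since then $L$ would be maximized on $C$ at $v$ alone. If both are negative, then $L(z_i)<L(a_i)\le0$. Otherwise $L$ has a constant nonzero sign on the open quadrant, and $L(a_i)\le0$ again implies $L(z_i)<0$. The other sides of $E$ play no role near the origin. So $z_i\in\inter E$ for large $i$.
\end{proof}

\begin{claim}\label{countable}
There is a countable family $\cal A$ of infinite sets of free points such that every translate $E$ of $C$ with infinitely many points contains either a member of $\cal A$, or a finite trace of a translate of $C$ with at least $m$ points.
\end{claim}
\begin{proof}
We distinguish three cases.

Suppose first that $\inter E$ meets $Z$. Take an open disk $O\subset E$ with rational center and radius that meets $Z$. Let $z$ maximize the bounded integer-valued function $d$ on $O\cap Z$, and take a sequence of distinct points of $P\cap O$ converging to $z$. By Claim \ref{tied}, only finitely many of them are tied. We put the set of free points of $O$ into $\cal A$. There are only countably many possibilities for $O$.

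Suppose next that $\inter E$ misses $Z$ and has at least $m$ points. Take $w$ from Claim \ref{push}. For small $s>0$, the translate $E+sw$ still has at least $m$ points. Its intersection with $\overline P$ is a compact subset of $\inter E$ and so misses $Z$. Hence its trace is finite and is contained in $E$.

In the remaining case $\inter E$ has fewer than $m$ points, so some side of $E$ has infinitely many. We show that these sides, taken over all such $E$, lie on countably many lines. Otherwise we could find uncountably many such translates $E$, giving different lines, that use the same side of $C$ and share a rational $\eta>0$ with the following property: the side contains $m$ points of $P$ at distance at least $\eta$ from the lines of the other sides of $E$. Two of these translates differ by a vector shorter than $\eta$. Then the $m$ points of one of them are in the interior of the other, a contradiction.

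On each of these lines $\ell$, take a countable dense set, and add to it the endpoints of the components of the complement in $\ell$ of the set of accumulation points of $P\cap\ell$. Call the resulting countable set $D_\ell$. Every closed segment $J\subset\ell$ with infinitely many points of $P$ has a subsegment with the same property and with endpoints in $D_\ell$. This is clear if $P\cap\ell$ accumulates at an inner point of $J$. If it does not, then $P\cap J$ accumulates at an endpoint of $J$, and this endpoint is in $D_\ell$. Apply this to the side of $E$. As $\inter E$ misses $Z$, Claim \ref{tied} shows that $E$ has only finitely many tied points. So the subsegment has infinitely many free points, and we put the set of these into $\cal A$.
\end{proof}

Call a set $S$ of free points {\em sparse} if it has the following two properties. Here a segment may be a single point.
\begin{enumerate}
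\item A closed segment that is parallel to a side of $C$ and has at most $M$ points of $P$ has at most one point of $S$.
\item A translate of $C$ with at most $M$ points of $P$ has at most $n+1$ points of $S$.
\end{enumerate}

\begin{claim}\label{extend}
If $S$ is finite and sparse, then $S\cup\{a\}$ is sparse for all but finitely many free points $a$.
\end{claim}
\begin{proof}
For each point of $S$ and each side of $C$, Property 1 excludes at most $2M$ points. Suppose that Property 2 excludes infinitely many. Then there are distinct points $a_i$ and translates $T_i$ with at most $M$ points, such that $T_i$ contains $a_i$ and $n+1$ points of $S$. We may assume that these $n+1$ points always form the same set $S'$, that $a_i$ converges to some $z\in Z$, and that $T_i$ converges to a translate $T$. Then $T$ contains $z$ and $S'$. Also, $\inter T$ has at most $M$ points, since any finitely many of them lie in $T_i$ for large $i$.

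If $z$ were not a vertex of $T$, then for large $i$ the intersections of the $T_i$ with a fixed small disk around $z$ would be linearly ordered by inclusion. The largest of $M+1$ of them would contain $M+1$ of the points $a_i$, which is impossible. So $T=T(z,v)$ for a vertex $v$ with $d_v(z)\le M$. The points of $S'$ are free, so they lie on the boundary of $T$, and two of them are on the same side. The segment joining these two lies in $T_1$, so it has at most $M$ points. This contradicts Property 1 for $S$.
\end{proof}

Enumerate the pairs formed by a member of $\cal A$ and a color. For each pair in turn, use Claim \ref{extend} to add to $S$ a new point of that member, and give it that color. Starting from the empty set, we obtain a sparse set $S$, colored so that each member of $\cal A$ has all colors.

\begin{claim}\label{rest}
If the trace of a translate $T$ is finite and has at least $m$ points, then at least $m_0$ of them are outside $S$.
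\end{claim}
\begin{proof}
Take $w$ from Claim \ref{push}. For $s\ge0$ the trace of $T+sw$ is a subset of the finite trace of $T$. As $T$ is compact, there is a largest $s$ for which $T'=T+sw$ has at least $m$ points. Then $\inter T'$ has fewer than $m$ points. If $T'$ has at most $M$ points, then by Property 2 at least $m-n-1=m_0$ of them are outside $S$. Otherwise some side of $T'$ has at least $m$ points. Since the multiplicities are less than $k$, it has a subsegment with at least $m$ and at most $m+k\le M$ points, and we are done by Property 1.
\end{proof}

Consider the finite sets $T\cap(P\setminus S)$, where $T$ is as in Claim \ref{rest}. Any finitely many of them can simultaneously be given all $k$ colors, by Lemma \ref{finitelem} applied to their union. By Tychonoff's theorem, a single coloring of $P\setminus S$ does this for all of them. Combine it with the coloring of $S$. Now every finite trace with at least $m$ points has all colors, and by Claim \ref{countable} so does every infinite trace.

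The same coloring works for the open polygon. Indeed, if $\inter T$ has at least $m$ points, then so does $T+sw$ for small $s>0$, and by Claim \ref{push} the trace of $T+sw$ lies in $\inter T$. This proves Theorem \ref{dualthm}, and with it Theorem \ref{mainthm}, with $c=2500(2\lambda^{23}+1)$.\hfill$\Box$

\subsection*{Remarks}
We have not tried to optimize $c$, and its size is mostly due to the repeated splitting in Claim \ref{many}. The polygons of Section \ref{seclower} have sides of very different lengths. It would be interesting to know the order of magnitude of $m_2$ for the regular $n$-gon.

\end{document}
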